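\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,algorithm}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dt}{\Delta t}
\newcommand{\pdt}{\partial_{\Delta t}}
\newcommand{\pt}{\partial_t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}

\title[Robin-Robin coupling of arbitrary order]{Loosely coupled Robin-Robin
schemes of arbitrary order for incompressible fluid-structure interaction:
stability and error expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

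\begin{abstract}
We study the fully discrete Robin-Robin scheme of \emph{[Burman, Durst,
Fern\'andez \& Guzm\'an, arXiv:2007.03846]} for a Stokes fluid coupled with a
thick elastic solid. The known error bounds for unconditionally stable loose
coupling of this system are at most first order in time. We divide the Robin
parameter by a weight comparable to the distance to the end points of the
interface, and prove that the error then has an expansion in powers of $\Dt$ to
every order, uniformly in the mesh size. Extrapolation from $k$ independent
runs gives an unconditionally stable method, free of coupling iterations, with
energy error $\mathcal O(\Dt^k+h^r)$ for every $k$ and every polynomial degree
$r$. The meshes are graded, corner singularities are allowed, and $\Dt$ and $h$
are unrelated. A nonlocal Robin operator gives the same order in time on
polyhedra and on arbitrary shape-regular meshes. We also prove that, for a
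constant Robin parameter, the factor $\sqrt{\log(1/\Dt)}$ in the best known
estimate cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

A loosely coupled scheme advances a fluid and a solid with separate solvers
that exchange interface data once per time step. When the fluid is
incompressible, the added-mass effect makes the simplest schemes of this kind
unstable \cite{CGN}. Robin interface conditions cure the instability. For
thick-walled solids, however, they introduce a splitting error that has proved
hard to reduce.

Our starting point is the fully discrete scheme of Burman, Durst, Fern\'andez
and Guzm\'an \cite{BDFG22}. For two polygons that meet along a segment $\Sigma$,
they proved unconditional stability and an energy error
$\mathcal O(\sqrt{\Dt}+h)$. Let $u$ and $q$ be the fluid and solid velocities,
$\lambda$ the fluid traction and $\alpha$ the Robin parameter. In place of the
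exact coupling conditions, the scheme imposes
\begin{equation}\label{intro}
q^{n-1/2}-u^n=\Dt\,\alpha^{-1}\pdt\lambda^n,\qquad
\sigma_s^{n-1/2}n_s+\lambda^n=-\Dt\,\alpha\,\pdt u^n\qquad\text{on }\Sigma .
\end{equation}
Suppose that we expand the solution in powers of $\Dt$. By \eqref{intro}, each
term is driven by a velocity jump $\alpha^{-1}\pt\lambda$ and a traction jump
$\alpha\,\pt u$ computed from the preceding terms. The construction can be
continued only if $\alpha$ turns velocities into tractions and $\alpha^{-1}$
turns tractions into velocities. A constant fails the second test, because
velocities vanish at the clamped ends of $\Sigma$ and tractions do not.

We show that the coefficient $\alpha/\omega(x)$ passes both tests at every
order, where $\omega$ is comparable to the distance to the ends of $\Sigma$.
This choice leaves the unknowns, the sparsity pattern and the energy identity of
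the scheme unchanged. We obtain three results.
\begin{enumerate}
\item In the geometry of \cite{BDFG22}, the weighted scheme has an error
expansion to any order $k$. Richardson extrapolation then has energy error
$\mathcal O(\Dt^k+h^r)$ on graded meshes (Theorem~\ref{main}). The regularity
hypotheses concern only the data.
\item With an $H^{1/2}_{00}(\Sigma)$ inner product as Robin operator, order $k$
holds for general polygonal and polyhedral interfaces, without grading
(Theorem~\ref{general}).
\item With constant $\alpha$, there is a smooth solution for which the error is
at least $c\,\Dt\sqrt{\log(1/(\Dt+h))}$ (Theorem~\ref{lower}). Some change to
the scheme is therefore necessary even for first order.
\end{enumerate}
We know of no earlier proof of an order above one, uniform in $h$, for an
unconditionally stable loose coupling of this system.

Order $k$ costs $k(k+1)/2$ fluid solves and as many solid solves per coarse
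step. It needs more regularity in time than \cite{BDFG22} and, unless the system
starts smoothly from rest, the initial time derivatives of the solution
(Corollary~\ref{initial}). Unlike \cite{BDFG22}, we do not track the dependence
of the high-order constants on the final time.

\subsection{Overview of previous work}
Explicit Robin-Robin coupling was studied in \cite{BF14} with $\alpha$
proportional to $1/h$. Half-order estimates with a mesh-independent parameter
were proved in \cite{BDG,BDFG22,SB}. The rate was raised to
$\Dt\sqrt{1+\log(1/\Dt)}$ in \cite{BDFG23} for scalar model problems, and by
Burman, Durst, Fern\'andez, Guzm\'an and Ruz \cite{BDFGR} for fluid-structure
interaction.

Two recent papers reach first order and are the closest to ours. Guo and Richter
\cite{GR} add a Laplace--Beltrami term to the Robin conditions. They also
observe that a constant parameter suffices if the traction increments lie in
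$H^{1/2}_{00}(\Sigma)$. He, Wick, Yue and Zheng \cite{HWYZ} treat a related
scheme, assuming that the time derivative of the Robin datum extends to a smooth
field that vanishes on the clamped boundary. Both papers lift the interface
defect into the solid, as we do in Lemma~\ref{stab}; a lifting into the fluid
appears in \cite{BDFG23}. Theorem~\ref{lower} shows that, for the scheme of
\cite{BDFG22}, such compatibility assumptions cannot simply be dropped.

Second order is known in neighbouring settings. These include a correction
method for parabolic-parabolic problems \cite{BDFGL,BFGL}, where the initial
steps also need special care, and a Robin scheme for poroelastic structures
\cite{HWYZZ}. The second-order method of \cite{BST} for thick elastic solids
iterates the coupling to convergence.

\subsection{Related techniques}
Interface coefficients adapted to corner singularities were used by Chniti,
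Nataf and Nier \cite{CNN} to accelerate Schwarz iterations for elliptic
problems. Nonlocal Robin operators were used for a similar purpose in
\cite{CGJ}. Deriving an error expansion from stability and a hierarchy of
correctors is classical \cite{Stetter}. So are Laplace transform estimates for
causal data \cite{Lubich}, and weighted spaces with graded meshes
\cite{Kondratiev,BKP,BNZ}. Our contribution is to choose the Robin operator so
that the corrector hierarchy can be solved in the energy space to all orders.

\section{The linear fluid-solid interaction problem}

Let $\Omega_s,\Omega_f\subset\mathbb R^d$, $d\in\{2,3\}$, be disjoint bounded
connected Lipschitz polygons or polyhedra with interface $\Sigma$. We assume
that $\Sigma$ and $\Sigma_i:=\partial\Omega_i\setminus\Sigma$, $i=s,f$, have
positive measure. The geometry of \cite{BDFG22}, in which $d=2$ and
$\Sigma=(0,L)\times\{0\}$, will be called the \emph{planar configuration}. The
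equations are
\begin{equation}\label{strong}
\left\{
\begin{aligned}
\rho_f\pt u-\dive\sigma_f(u,p)&=f_f,&\dive u&=0&&\text{in }\Omega_f,\\
\rho_s\pt q-\dive\sigma_s(\eta)&=f_s,&\pt\eta&=q&&\text{in }\Omega_s,\\
\sigma_f(u,p)n_f+\sigma_s(\eta)n_s&=0,&u&=q&&\text{on }\Sigma,
\end{aligned}\right.
\end{equation}
for $0<t<T$, with $u=0$ on $\Sigma_f$ and $\eta=0$ on $\Sigma_s$. Here $n_i$ is
the outward normal, $\sigma_f(u,p)=2\mu\eps(u)-pI$ and
$\sigma_s(\eta)=2L_1\eps(\eta)+L_2(\dive\eta)I$, with
$\rho_f,\rho_s,\mu,L_1>0$ and $L_2\ge0$.

Set
\[
V^i:=\{v\in H^1(\Omega_i)^d:v=0\text{ on }\Sigma_i\},\qquad M^f:=L^2(\Omega_f).
\]
We impose no mean value on the pressure, since the interface conditions
determine it. We assume that $V^s$ and $V^f$ have the same trace space
$V^g=H^{1/2}_{00}(\Sigma)^d$ on $\Sigma$, and fix a bounded linear extension
$E:V^g\to V^s$. The $L^2$ products on $\Omega_i$ and $\Sigma$ are
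$(\cdot,\cdot)_i$ and $\la\cdot,\cdot\ra$; the latter also denotes duality on
$V^g$. The $L^2$ and $H^1$ norms on either subdomain are $\|\cdot\|_0$ and
$\|\cdot\|_1$. Let
\begin{align*}
a_s(\eta,\xi)&:=2L_1(\eps(\eta),\eps(\xi))_s+L_2(\dive\eta,\dive\xi)_s,
\qquad\|\eta\|_S^2:=a_s(\eta,\eta),\\
a_f((u,p),(v,\theta))&:=2\mu(\eps(u),\eps(v))_f-(p,\dive v)_f+(\dive u,\theta)_f .
\end{align*}

We need the weak problem with a right-hand side in every equation. Given
$(F_s,\zeta,F_f,g)$ with values in
$\D:=(V^s)'\times V^s\times(V^f)'\times V^g$, we seek $(\eta,q,u,p,\lambda)$
with values in $V^s\times V^s\times V^f\times M^f\times(V^g)'$ such that
\begin{subequations}\label{weak}
\begin{alignat}{2}
\rho_s(\pt q,\xi)_s+a_s(\eta,\xi)+\la\lambda,\xi\ra&=F_s(\xi)
\quad&&\forall\xi\in V^s,\label{weak1}\\
\pt\eta-q&=\zeta&&\text{in }\Omega_s,\label{weak2}\\
\rho_f(\pt u,v)_f+a_f((u,p),(v,\theta))-\la\lambda,v\ra&=F_f(v)
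\quad&&\forall(v,\theta)\in V^f\times M^f,\label{weak3}\\
q-u&=g&&\text{on }\Sigma.\label{weak4}
\end{alignat}
\end{subequations}
A right-hand side of the form $F=(F_s,0,F_f,0)$ is called a \emph{load}. Problem
\eqref{strong} has the load $F_i=(f_i,\cdot)_i$, and $\lambda=\sigma_f(u,p)n_f$.

For a Banach space $X$ we write $C^j(X):=C^j([0,T];X)$. The subspace $C^j_0(X)$
consists of the functions whose derivatives of orders $0,\dots,j$ vanish at
$t=0$. By translation and mollification, $C_0^\infty(X)$ is dense in $C_0^j(X)$.
Constants $c,C>0$ never depend on $h$ or $\Dt$. They may depend on the geometry,
the material and Robin parameters, the mesh regularity and the orders involved.
They may also depend on $T$ unless we say otherwise.

\section{Numerical method}

\subsection{Finite element spaces}
We use shape-regular simplicial meshes of $\Omega_s$ and $\Omega_f$ that resolve
$\Sigma$ and match on it. An element $K$ has diameter $h_K$, and
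$h:=\max h_K$. Let $V_h^i\subset V^i$ be the continuous elements of degree
$r\ge1$, with common trace space $V_h^g$. The pressure space
$M_h^f\subset M^f$ is also continuous. For $r=1$ it has degree one, and we set
$s_h(p,\theta):=\sum_Kh_K^2(\nabla p,\nabla\theta)_K$. For $r\ge2$ it has degree
$r-1$, and $s_h:=0$. We write $a_{f,h}:=a_f+s_h$ and assume that
\begin{equation}\label{infsup}
\|\theta\|_0\le C\sup_{v\in V_h^f}\frac{(\theta,\dive v)_f}{\|v\|_1}
+Cs_h(\theta,\theta)^{1/2}\qquad\forall\theta\in M_h^f .
\end{equation}
For pressures of mean zero, this is the classical stability of the
Brezzi--Pitk\"aranta and Taylor--Hood elements, valid under the usual mild mesh
conditions \cite{BP,BBF}. The mean is controlled by a velocity with nonzero flux
through $\Sigma$.

Let $I_h:V^i\to V_h^i$ be the $H^1$-stable Scott--Zhang projection \cite{SZ},
with boundary values determined by the trace. It induces a uniformly bounded
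projection $I_h:V^g\to V_h^g$, and $E_h:=I_hE$ is a uniformly bounded extension
from $V_h^g$ to $V_h^s$. The Stokes projection
$(\pi_hu,\pi_hp)\in V_h^f\times M_h^f$ of a pair $(u,p)$ is defined by
\begin{equation}\label{stokesproj}
a_{f,h}((\pi_hu,\pi_hp),(v,\theta))=a_f((u,p),(v,\theta))
\qquad\forall(v,\theta)\in V_h^f\times M_h^f .
\end{equation}
Korn's inequality and \eqref{infsup} give the standard bound
\begin{equation}\label{cea}
\|u-\pi_hu\|_1\le C\inf_{(v,\theta)\in V_h^f\times M_h^f}
\big(\|u-v\|_1+\|p-\theta\|_0+s_h(\theta,\theta)^{1/2}\big).
\end{equation}

\subsection{The loosely coupled scheme and its extrapolation}
Fix any $\alpha>0$. We consider three Robin forms on $V^g$:
\begin{align}
b(v,w)&=\alpha\la v,w\ra,\tag{C}\\
b(v,w)&=\alpha\la\omega^{-1}v,w\ra,\qquad\omega(x_1,0):=x_1(L-x_1)/L,\tag{W}\\
b(v,w)&=\alpha(v,w)_{V^g}.\tag{N}
\end{align}
The weighted form (W) is used in the planar configuration. In the nonlocal form
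(N), any inner product that induces an equivalent norm on $V^g$ is allowed. All
three forms are symmetric, positive definite and bounded on $V^g$; for (W), see
\eqref{hardy}. We write $\|v\|_b^2:=b(v,v)$.

Let $\Dt=T/N$, $t_n=n\Dt$, $\pdt w^n=(w^n-w^{n-1})/\Dt$ and
$w^{n-1/2}=(w^n+w^{n-1})/2$. The scheme is given in Algorithm~\ref{alg}. With
the form (C), $r=1$ and $\lambda_h^n:=\alpha m_h^n$, it is
\cite[Algorithm 2]{BDFG22} in its multiplier form, with loads added.

\begin{algorithm}[h!]
For $n=1,\dots,N$:
\begin{enumerate}
\item Solid step: find $\eta_h^n,q_h^n\in V_h^s$ with
$q_h^{n-1/2}=\pdt\eta_h^n$ and, for all $\xi\in V_h^s$,
\[
\rho_s(\pdt q_h^n,\xi)_s+a_s(\eta_h^{n-1/2},\xi)
+b(q_h^{n-1/2}-u_h^{n-1}+m_h^{n-1},\xi)=F_s(t_n)(\xi).
\]
\item Fluid step: find $(u_h^n,p_h^n)\in V_h^f\times M_h^f$ such that, for all
$(v,\theta)\in V_h^f\times M_h^f$,
\[
\rho_f(\pdt u_h^n,v)_f+a_{f,h}((u_h^n,p_h^n),(v,\theta))
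+b(u_h^n-q_h^{n-1/2}-m_h^{n-1},v)=F_f(t_n)(v).
\]
\item Interface update: $m_h^n=m_h^{n-1}+q_h^{n-1/2}-u_h^n$ in $V_h^g$.
\end{enumerate}
\caption{Loosely coupled scheme with Robin form $b$.}\label{alg}
\end{algorithm}

Denote the output by $Y_{h,\Dt}^n=(\eta_h^n,q_h^n,u_h^n,p_h^n,m_h^n)$. The
method of order $k$ runs Algorithm~\ref{alg} independently with the steps
$\Dt,\Dt/2,\dots,\Dt/k$ and returns, at time $t_n$,
\begin{equation}\label{rich}
Y_h^{[k],n}:=\sum_{i=1}^k\gamma_i\,Y_{h,\Dt/i}^{\,in},\qquad
\gamma_i:=\prod_{1\le j\le k,\ j\ne i}\frac{i}{i-j}.
\end{equation}
For example, $Y_h^{[2],n}=2Y_{h,\Dt/2}^{2n}-Y_{h,\Dt}^n$. The $\gamma_i$ are the
values at $0$ of the Lagrange basis for the nodes $1/i$. Hence
\begin{equation}\label{moments}
\sum_i\gamma_i=1,\qquad\sum_i\gamma_i\,i^{-j}=0\quad(1\le j<k).
\end{equation}

For the analysis we write the scheme in operator form. Let $\Y$ be the space of
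all
\[
Y=(\eta,q,u,p,m)\in V^s\times V^s\times V^f\times M^f\times V^g
\quad\text{with}\quad\dive u=0 .
\]
Let $\Y_h$ be its finite element counterpart, with the constraint
$(\dive u,\theta)_f+s_h(p,\theta)=0$ for all $\theta\in M_h^f$. Put
$\D_h:=(V_h^s)'\times V_h^s\times(V_h^f)'\times V_h^g$. The formulas
\begin{align*}
\mathcal MY&:=\big(\rho_s(q,\cdot)_s,\ \eta,\ \rho_f(u,\cdot)_f,\ 0\big),\\
\mathcal AY&:=\big(a_s(\eta,\cdot)+b(m,\cdot),\ -q,\
 a_f((u,p),(\cdot,0))-b(m,\cdot),\ q-u\big),\\
\mathcal BY&:=\big(-\tfrac12a_s(\eta,\cdot)+b(u,\cdot),\ \tfrac12q,\ 0,\
 -\tfrac12q-m\big)
\end{align*}
define bounded operators $\Y\to\D$, and uniformly bounded operators
$\Y_h\to\D_h$. Set
\begin{equation}\label{ops}
\cL_0:=\mathcal M\pt+\mathcal A,\qquad
\cL_{\Dt}:=(\mathcal M+\Dt\,\mathcal B)\pdt+\mathcal A .
\end{equation}
Then $\cL_0Y$ is the left-hand side of \eqref{weak} with
$\la\lambda,\cdot\ra=b(m,\cdot)$. The equation
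$\cL_{\Dt}Y^n=(F_s^n,\zeta^n,F_f^n,g^n)$ for $Y^n\in\Y_h$ reads
\begin{subequations}\label{disc}
\begin{align}
\rho_s(\pdt q^n,\xi)_s+a_s(\eta^{n-1/2},\xi)+b(m^n+u^n-u^{n-1},\xi)
&=F_s^n(\xi),\label{disc1}\\
\pdt\eta^n-q^{n-1/2}&=\zeta^n,\label{disc2}\\
\rho_f(\pdt u^n,v)_f+a_{f,h}((u^n,p^n),(v,\theta))-b(m^n,v)
&=F_f^n(v),\label{disc3}\\
q^{n-1/2}-u^n-(m^n-m^{n-1})&=g^n.\label{disc4}
\end{align}
\end{subequations}
Inserting step (3) into steps (1) and (2) shows that Algorithm~\ref{alg} is
$\cL_{\Dt}Y_{h,\Dt}^n=F(t_n)$ in $\D_h$.

\subsection{Stability}
Errors are measured in the energy norm
\[
\tn{Y}_{\Dt}^2:=\max_{0\le n\le N}
\big(\|\eta^n\|_S^2+\rho_s\|q^n\|_0^2+\rho_f\|u^n\|_0^2\big)
+4\mu\Dt\sum_{n=1}^N\|\eps(u^n)\|_0^2 ,
\]
where functions of time are sampled at the $t_n$. Restricting a sequence from a
finer grid gives
\begin{equation}\label{restrict}
\tn{Y}_{\Dt}\le\sqrt i\,\tn{Y}_{\Dt/i}.
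\end{equation}
With $\delta w^n:=w^n-w^{n-1}$, define the energy and the dissipation
\begin{align*}
\mathcal S^n&:=\|\eta^n\|_S^2+\rho_s\|q^n\|_0^2+\rho_f\|u^n\|_0^2
+\Dt\big(\|u^n\|_b^2+\|m^n\|_b^2\big),\\
\mathcal Z^n&:=\rho_f\|\delta u^n\|_0^2+4\mu\Dt\|\eps(u^n)\|_0^2
+2\Dt\,s_h(p^n,p^n)+\Dt\|\delta u^n+\delta m^n\|_b^2 .
\end{align*}
The next lemma extends the energy identity of \cite{BDFG22} to nonzero
right-hand sides.

\begin{lemma}\label{stab}
Let $Y^0,\dots,Y^N\in\Y_h$ and $D^n:=\cL_{\Dt}Y^n\in\D_h$. If $D=0$, then
$\mathcal S^M+\sum_{n=1}^M\mathcal Z^n=\mathcal S^0$ for $M\le N$. In general,
with $C$ independent of $T$,
\[
\tn{Y}_{\Dt}\le C\sqrt{\mathcal S^0}+C(1+T)[D],\qquad
[D]:=\max_{n\ge1}\|D^n\|_{\D_h}+\max_{n\ge2}\|\pdt D^n\|_{\D_h}.
\]
\end{lemma}

\begin{proof}
Use the notation of \eqref{disc} and put $G^n:=E_hg^n$. Test \eqref{disc3} with
$(u^n,p^n)$, and test \eqref{disc1} with
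\[
\xi=q^{n-1/2}-G^n=\pdt\eta^n-\zeta^n-G^n .
\]
By \eqref{disc4}, $\xi=u^n+\delta m^n$ on $\Sigma$. The interface terms add up to
\begin{multline*}
b(m^n+\delta u^n,u^n+\delta m^n)-b(m^n,u^n)\\
=\tfrac12\big(\|u^n\|_b^2-\|u^{n-1}\|_b^2+\|m^n\|_b^2-\|m^{n-1}\|_b^2
+\|\delta u^n+\delta m^n\|_b^2\big).
\end{multline*}
Multiplying the sum of the two equations by $2\Dt$, we obtain
\begin{multline}\label{energy}
\mathcal S^n-\mathcal S^{n-1}+\mathcal Z^n
=2\Dt\big[\rho_s(\pdt q^n,G^n)_s+F_s^n(\pdt\eta^n)\\
+a_s(\eta^{n-1/2},\zeta^n+G^n)+F_f^n(u^n)-F_s^n(\zeta^n+G^n)\big].
\end{multline}
This proves the identity for $D=0$.

In general, let $X^2:=\max_n\mathcal S^n+\sum_n\mathcal Z^n$, and sum
\eqref{energy} over $1\le n\le M$. The first term on the right is summed by
parts:
\[
\Dt\sum_{n=1}^M(\pdt q^n,G^n)_s
=(q^M,G^M)_s-(q^0,G^1)_s-\Dt\sum_{n=2}^M(q^{n-1},\pdt G^n)_s\le C(1+T)[D]X .
\]
The second term is treated in the same way, using $\|\eta^n\|_1\le CX$. By the
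Cauchy--Schwarz and Korn inequalities, the last three terms contribute at most
$CT[D]X$, $C\sqrt T[D]X$ and $CT[D]^2$. Hence
$X^2\le2\mathcal S^0+C(1+T)[D]X+CT[D]^2$, and Young's inequality completes the
proof.
\end{proof}

Each run is therefore stable for all values of $h$, $\Dt$, $\alpha$ and the
densities. By \eqref{restrict}, so is the combination \eqref{rich}.

\section{Error analysis}

\subsection{Projection and consistency}
For $Z=(\eta,q,u,p,m)\in\Y$, let
$\Pi_hZ:=(I_h\eta,I_hq,\pi_hu,\pi_hp,I_hm)\in\Y_h$, and define the seminorms
\[
e_h(Z):=\|\eta-I_h\eta\|_1+\|q-I_hq\|_0+\|u-\pi_hu\|_1,\qquad
e_h^+(Z):=e_h(Z)+\|m-I_hm\|_b .
\]
For a function of time, $\pdt Z(t):=(Z(t)-Z(t-\Dt))/\Dt$. The next lemma
compares the computed solution with an arbitrary smooth function.

\begin{lemma}\label{compare}
Let $Z\in C^2(\Y)$, let $F\in C^1(\D)$ be a load, and start Algorithm~\ref{alg}
from $\Pi_hZ(0)$. Then, with $C$ independent of $T$,
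\[
\tn{Y_{h,\Dt}-Z}_{\Dt}\le C(1+T)\Big(\|\cL_{\Dt}Z-F\|_{C^1([\Dt,T];\D)}
+\max_{j\le2}\sup_te_h^+(\pt^jZ)\Big).
\]
\end{lemma}

\begin{proof}
Write $\cL_{\Dt}Z-F=(R_1,R_2,R_3,R_4)$ and
$\Pi_hZ-Z=(\eta_e,q_e,u_e,p_e,m_e)$. We use \eqref{stokesproj} and the fact that
$I_h\pi_hu=\pi_hu$ on $\Sigma$. The four components of
$D^n:=\cL_{\Dt}\Pi_hZ(t_n)-F(t_n)\in\D_h$ are then
\begin{align*}
D_1^n&=R_1^n+\rho_s(\pdt q_e^n,\cdot)_s+a_s(\eta_e^{n-1/2},\cdot)
+b(m_e^n+u_e^n-u_e^{n-1},\cdot),&D_2^n&=I_hR_2^n,\\
D_3^n&=R_3^n+\rho_f(\pdt u_e^n,\cdot)_f-b(m_e^n,\cdot),
&D_4^n&=I_h(R_4^n-u_e^n).
\end{align*}
A difference quotient is bounded by the supremum of the corresponding
derivative. So $[D]$ is at most $C$ times the parenthesis in the statement.
Apply Lemma~\ref{stab} to $\Pi_hZ-Y_{h,\Dt}$, which vanishes at $n=0$, and add
$\tn{\Pi_hZ-Z}_{\Dt}\le C(1+\sqrt T)\sup_te_h(Z)$.
\end{proof}

We now choose $Z$ so that the residual is small. Let
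\[
c_i:=\frac{(-1)^i}{(i+1)!},\qquad
\cL_i:=c_i\,\mathcal M\pt^{i+1}+c_{i-1}\,\mathcal B\pt^i\quad(i\ge1),
\]
and consider the hierarchy
\begin{equation}\label{hier}
\cL_0Y_0=F,\qquad\cL_0Y_j=-\sum_{i=1}^j\cL_iY_{j-i}\quad(1\le j<k).
\end{equation}

\begin{lemma}\label{taylor}
Let $Y_0,\dots,Y_{k-1}\in C^{k+2}(\Y)$ satisfy \eqref{hier}, and set
$Z_{\Dt}:=\sum_{j<k}\Dt^jY_j$. Then, with $C$ independent of $T$,
\[
\|\cL_{\Dt}Z_{\Dt}-F\|_{C^1([\Dt,T];\D)}\le C\Dt^k\sum_{j<k}\|Y_j\|_{C^{k+2}(\Y)}.
\]
The same holds with $\Y_h,\D_h$ in place of $\Y,\D$.
\end{lemma}

\begin{proof}
By Taylor's formula, $\pdt w-\sum_{i<l}c_i\Dt^i\pt^{i+1}w$ is bounded by
$C\Dt^l\|w\|_{C^{l+1}}$ for every $l\ge0$. In \eqref{ops}, use this with $l=k-j$
for the term containing $\mathcal M$ and with $l=k-j-1$ for the term containing
$\mathcal B$. Doing so for $Y_j$ and for $\pt Y_j$ gives
\[
\Big\|\cL_{\Dt}Y_j-\sum_{i<k-j}\Dt^i\cL_iY_j\Big\|_{C^1([\Dt,T];\D)}
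\le C\Dt^{k-j}\|Y_j\|_{C^{k+2}(\Y)} .
\]
Multiply by $\Dt^j$ and sum over $j$. By \eqref{hier},
$\sum_{i+j<k}\Dt^{i+j}\cL_iY_j=F$.
\end{proof}

The case $k=1$ already gives first order for the elements and meshes of
\cite{BDFG22}, with no condition on the traction at the ends of $\Sigma$.

\begin{corollary}\label{first}
Use the form {\rm(W)} and $r=1$. Let a solution of \eqref{strong} satisfy
$\eta,q,u\in C^3(H^2)$, $p\in C^3(H^1)$ and
$\lambda\in C^3(H^{3/2}(\Sigma))$. Put $Y=(\eta,q,u,p,m)$ with
$m=\omega\lambda/\alpha$, and start from $\Pi_hY(0)$. Then
\[
\tn{Y_{h,\Dt}-Y}_{\Dt}\le C(1+T)(\Dt+h),
\]
where $C$ depends on $T$ only through these norms of the solution.
\end{corollary}

\begin{proof}
We have $m\in C^3(H^{3/2}(\Sigma)\cap H_0^1(\Sigma))$, so $Y\in C^3(\Y)$. For
$w=m-I_hm$, the one-dimensional Hardy inequality gives
\[
\|w\|_b^2\le\alpha\|w\|_{L^2(\Sigma)}\|w/\omega\|_{L^2(\Sigma)}
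\le C\|w\|_{L^2(\Sigma)}\|w\|_{H^1(\Sigma)}\le Ch^2\|m\|_{H^{3/2}(\Sigma)}^2 .
\]
With \eqref{cea}, this yields $e_h^+(\pt^jY)\le Ch$ for $j\le2$. Apply
Lemmas~\ref{compare} and~\ref{taylor} with $k=1$.
\end{proof}

\subsection{The corrector problem}
For $k\ge2$ we have to solve \eqref{hier}. We say that a linear map
$C_0^\infty(X_1)\to C_0^\infty(X_2)$ \emph{loses $J$ derivatives} if, for every
$j$, it is bounded from the norm of $C^{j+J}(X_1)$ to that of $C^j(X_2)$.

\begin{lemma}\label{solve}
For data in $C_0^\infty(\D)$, problem \eqref{weak} has a unique solution in
$C_0^\infty(V^s\times V^s\times V^f\times M^f\times(V^g)')$. The solution map
loses six derivatives. The same is true, with bounds uniform in $h$, when all
spaces are replaced by their finite element counterparts and $a_f$ by $a_{f,h}$.
\end{lemma}

\begin{proof}
We treat both cases together. In the discrete case, read $E_h$ for $E$. In the
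continuous case $s_h=0$, and \eqref{infsup} holds because $\dive$ maps $V^f$
onto $M^f$.

Replacing $q$ by $q-Eg$ and $\eta$ by $\eta-\int_0^t(\zeta+Eg)$ reduces the
problem to $\zeta=0$ and $g=0$, at the cost of one derivative. Extend the
resulting load $F$ to a smooth function supported in $[0,T+1]$, boundedly in
every $C^j$ \cite{Seeley}. Its Laplace transform satisfies
$\|\hat F(z)\|\le C|z|^{-j}\|F\|_{C^j}$ for $\operatorname{Re}z\ge1$ and all $j$.

On the complex space of triples $(\xi,v,\theta)$ with $\xi=v$ on $\Sigma$, we
seek $(\hat q,\hat u,\hat p)$ such that
\begin{equation}\label{laplace}
z\rho_s(\hat q,\xi)_s+z^{-1}a_s(\hat q,\xi)+z\rho_f(\hat u,v)_f
+a_f((\hat u,\hat p),(v,\theta))+s_h(\hat p,\theta)=\hat F_s(\xi)+\hat F_f(v)
\end{equation}
for all such triples, with the forms extended sesquilinearly. Test with the
solution and take real parts. Since $\operatorname{Re}z^{-1}\ge|z|^{-2}$, Korn's
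inequality gives
\[
\|\hat q\|_1+\|\hat u\|_1+s_h(\hat p,\hat p)^{1/2}\le C|z|^2\|\hat F\| .
\]
Testing with $(Ev,v,0)$ and using \eqref{infsup} then gives
$\|\hat p\|_0\le C|z|^3\|\hat F\|$. In finite dimensions these bounds imply
unique solvability. In the continuous case, the same coercivity and inf-sup
conditions are the hypotheses of Brezzi's theorem \cite{BBF}.

Set $\hat\eta:=\hat q/z$ and
$\la\hat\lambda,w\ra:=\hat F_s(Ew)-z\rho_s(\hat q,Ew)_s-a_s(\hat\eta,Ew)$. The
test functions $(\xi-E(\xi|_\Sigma),0,0)$ and $(Ev,v,\theta)$ in \eqref{laplace}
yield the transforms of \eqref{weak1} and \eqref{weak3}. All five unknowns are
holomorphic in $z$ and bounded by $C|z|^3\|\hat F(z)\|$. Their inverse
transforms are therefore smooth, vanish for $t\le0$, and are bounded in $C^j$ by
$C\|F\|_{C^{j+5}}$.

For zero data, testing with $(q,u,p)$ shows that the energy does not increase.
Hence $\eta$, $q$ and $u$ vanish. Then $\lambda=0$ by \eqref{weak1}, and $p=0$
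by \eqref{weak3} and \eqref{infsup}.
\end{proof}

\subsection{Regularity and approximation results}
In this subsection we use the planar configuration and the form (W).
Lemma~\ref{solve} provides $\lambda\in(V^g)'$, whereas \eqref{hier} needs
$m=\omega\lambda/\alpha\in V^g$. We obtain this in weighted spaces.

Let $\mathcal V$ consist of the vertices of both polygons and the end points
$P_0,P_1$ of $\Sigma$. Extend $\omega$ to a function that is smooth and positive
off $\mathcal V$, equals $|x-P_0||x-P_1|/L$ near $\overline\Sigma$, and equals
$|x-P|$ near every other $P\in\mathcal V$. Then
$|\partial^\nu\omega|\le C\omega^{1-|\nu|}$. The Kondrat'ev space
$K_a^\ell(\Omega_i)$, of scalar or vector fields, has the norm
\[
\|v\|_{K_a^\ell}^2:=\sum_{|\nu|\le\ell}\|\omega^{|\nu|-a}\partial^\nu v\|_0^2 .
\]
These spaces decrease as $\ell$ or $a$ increases. Differentiation maps
$K_a^{\ell+1}$ into $K_{a-1}^\ell$, and multiplication by $\omega^c$ is an
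isomorphism from $K_a^\ell$ onto $K_{a+c}^\ell$. At each vertex of $\Omega_i$,
at least one side belongs to $\Sigma_i$. Poincar\'e's inequality on circular
arcs therefore gives
\begin{equation}\label{bulkhardy}
\|v/\omega\|_0\le C\|v\|_1\qquad\forall v\in V^i .
\end{equation}

Let $\chi(x):=\chi_0(x_2/\omega(x_1,0))$ for $0<x_1<L$, and $\chi:=0$ elsewhere.
Here $\chi_0$ is a smooth cut-off that equals one near zero. We take its support
so small that, apart from $P_0$ and $P_1$, the support of $\chi$ lies in
$\Omega_s\cup\Sigma\cup\Omega_f$. Then
$|\partial^\nu\chi|\le C\omega^{-|\nu|}$. Hence $v\mapsto\chi v$ and
$v\mapsto\chi\,v(x_1,-x_2)$ are bounded in every $K_a^\ell$, and both preserve
the trace on $\Sigma$.

It follows that, for $\ell\ge1$, the spaces $K_a^\ell(\Omega_s)$ and
$K_a^\ell(\Omega_f)$ have the same trace space $G_a^\ell$ on $\Sigma$, which we
equip with the quotient norm. Its elements have bounded extensions that vanish
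on $\Sigma_i$. By \eqref{bulkhardy}, $G_1^1=V^g$. Integrating
$\partial_2(\chi|v|^2/\omega)$ over $\Omega_s$ gives
\begin{equation}\label{hardy}
\|\omega^{-1/2}v\|_{L^2(\Sigma)}\le C\|v\|_{V^g}.
\end{equation}

Let $0<\beta<1$, $f\in K_{\beta-1}^0$ and $\kappa\in G_\beta^1$. Then
$\omega^{1-\beta}f\in L^2$ and $\omega^{1-\beta}\kappa\in V^g$, so
\eqref{bulkhardy} and \eqref{hardy} imply
\begin{equation}\label{functional}
|(f,\omega^{-\beta}v)_i|+|\la\kappa,\omega^{-\beta}v\ra|
\le C\big(\|f\|_{K_{\beta-1}^0}+\|\kappa\|_{G_\beta^1}\big)\|v\|_1
\qquad\forall v\in V^i .
\end{equation}
The same bound holds without the factors $\omega^{-\beta}$. By
\eqref{bulkhardy}, the functions that vanish near $\mathcal V$ are dense in
$V^i$. This justifies Green's formula
\begin{equation}\label{green}
a_s(\eta,\xi)=-(\dive\sigma_s(\eta),\xi)_s+\la\sigma_s(\eta)n_s,\xi\ra,
\qquad\eta\in K_{1+\beta}^2,\quad\xi\in V^s,
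\end{equation}
and its analogue for the fluid.

The next two lemmas are standard in this theory. We prove them in the appendix
in the form needed here.

\begin{lemma}\label{elliptic}
There is $\beta\in(0,1)$ such that the following holds for every $\ell\ge1$ and
$f\in K_{\beta-1}^{\ell-1}$.
\begin{enumerate}
\item If $\eta\in V^s$ satisfies $-\dive\sigma_s(\eta)=f$ and
$\eta|_\Sigma=w\in G_{1+\beta}^{\ell+1}$, then
\[
\|\eta\|_{K_{1+\beta}^{\ell+1}}
\le C\big(\|f\|_{K_{\beta-1}^{\ell-1}}+\|w\|_{G_{1+\beta}^{\ell+1}}\big).
\]
\item Let $\kappa\in G_\beta^\ell$. If $(u,p)\in V^f\times M^f$ satisfies
$a_f((u,p),(v,\theta))=(f,v)_f+\la\kappa,v\ra$ for all
$(v,\theta)\in V^f\times M^f$, then
\[
\|u\|_{K_{1+\beta}^{\ell+1}}+\|p\|_{K_\beta^\ell}
\le C\big(\|f\|_{K_{\beta-1}^{\ell-1}}+\|\kappa\|_{G_\beta^\ell}\big).
\]
\end{enumerate}
\end{lemma}

Fix such a $\beta$. For $\ell\ge1$, define the following spaces with their
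natural norms:
\begin{align*}
\Y^\ell&:=\{Y\in\Y:\ \eta,q,u\in K_{1+\beta}^{\ell+1},\ p\in K_\beta^\ell,\
m\in G_{1+\beta}^\ell\},\\
\D^\ell&:=\{(F_s,\zeta,F_f,g)\in\D:\ \zeta\in K_{1+\beta}^{\ell+1},\
g\in G_{1+\beta}^{\ell+1},\\
&\hspace{3cm}F_i=(f_i,\cdot)_i+\la\kappa_i,\cdot\ra\text{ with }
f_i\in K_{\beta-1}^{\ell-1},\ \kappa_i\in G_\beta^\ell\}.
\end{align*}
In particular, body forces in $H^{\ell-1}$ define loads in $\D^\ell$. We call
the meshes \emph{graded} if, for a fixed $C_0$ and all elements $K$,
\begin{equation}\label{graded}
h_K\le C_0\,h\,\omega_K^{1-\beta/r},\qquad\omega_K:=\max_K\omega .
\end{equation}
This is the usual refinement towards the vertices. It can be achieved with
$\mathcal O(h^{-2})$ elements \cite{BKP,BNZ}.

\begin{lemma}\label{approx}
On graded meshes, $e_h^+(Z)\le Ch^r\|Z\|_{\Y^{r+1}}$ for all $Z\in\Y^{r+1}$.
\end{lemma}

We now show that the hierarchy stays in these spaces. The main point is that,
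once inertia is regarded as data, the interface displacement solves an ordinary
differential equation with a bounded generator.

\begin{lemma}\label{closed}
Let $\ell\ge1$.
\begin{enumerate}
\item The operators $\mathcal M,\mathcal A:\Y^\ell\to\D^\ell$ and
$\mathcal B:\Y^{\ell+1}\to\D^\ell$ are bounded.
\item For $D\in C_0^\infty(\D^\ell)$, the equation $\cL_0Y=D$ has a unique
solution $Y\in C_0^\infty(\Y^\ell)$. The map $D\mapsto Y$ loses a number of
derivatives that depends only on $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The terms containing $a_s$ and $a_f$ are handled by \eqref{green} and its
fluid analogue. Next, $b(w,\cdot)=\la\alpha w/\omega,\cdot\ra$, and division by
$\omega$ maps $G_{1+\beta}^\ell$ onto $G_\beta^\ell$. The remaining terms are
inclusions. The extra derivative for $\mathcal B$ is needed only to place $m$ in
$G_{1+\beta}^{\ell+1}$.

(2) Let $(\eta,q,u,p,\lambda)$ be given by Lemma~\ref{solve}. We prove, by
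induction on $l=1,\dots,\ell$, that
\begin{equation}\label{induct}
\eta,q,u\in C_0^\infty(K_{1+\beta}^{l+1}),\qquad
p\in C_0^\infty(K_\beta^l),\qquad\lambda\in C_0^\infty(G_\beta^l).
\end{equation}
At step $l$, the functions
\[
\tilde f_s:=f_s-\rho_s\pt q,\qquad\tilde f_f:=f_f-\rho_f\pt u
\]
belong to $C_0^\infty(K_{\beta-1}^{l-1})$. For $l=1$ this follows from
$L^2\subset K_{\beta-1}^0$, and for $l>1$ from the previous step.

Fix $t$. Given $w\in V^g$, make the following three constructions.
\begin{itemize}
\item Let $\eta_w\in V^s$ solve $-\dive\sigma_s(\eta_w)=\tilde f_s(t)$ with
$\eta_w|_\Sigma=w$.
\item Define $\lambda_w\in(V^g)'$ by
$\la\lambda_w,\xi\ra=(\tilde f_s(t),\xi)_s+\la\kappa_s(t),\xi\ra-a_s(\eta_w,\xi)$
for $\xi\in V^s$.
\item Let $(u_w,p_w)\in V^f\times M^f$ solve
$a_f((u_w,p_w),(v,\theta))=(\tilde f_f(t),v)_f+\la\kappa_f(t)+\lambda_w,v\ra$.
\end{itemize}
By linearity, $u_w|_\Sigma=\mathcal Kw+\phi(t)$. The operator $\mathcal K$
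corresponds to zero $\tilde f_i$ and $\kappa_i$. It is independent of $t$ and
bounded on $V^g$.

Suppose that $w\in G:=G_{1+\beta}^{l+1}$. Lemma~\ref{elliptic}(1) gives
$\eta_w\in K_{1+\beta}^{l+1}$. By \eqref{green},
$\lambda_w=\kappa_s-\sigma_s(\eta_w)n_s\in G_\beta^l$. Lemma~\ref{elliptic}(2)
then gives $u_w\in K_{1+\beta}^{l+1}$ and $p_w\in K_\beta^l$. Each of these maps
is bounded. Thus $\mathcal K$ is also bounded on $G$, and
$\phi\in C_0^\infty(G)$.

Now take $w(t):=\eta(t)|_\Sigma$. By \eqref{weak1} and \eqref{weak3}, the three
constructions return $\eta(t)$, $\lambda(t)$ and $(u(t),p(t))$. Equations
\eqref{weak2} and \eqref{weak4} therefore become
\[
\pt w=\mathcal Kw+\phi+g+\zeta|_\Sigma\quad\text{in }V^g,\qquad w(0)=0 .
\]
The unique solution is
\[
w(t)=\int_0^te^{(t-t')\mathcal K}(\phi+g+\zeta|_\Sigma)(t')\,dt' .
\]
The exponential series also converges in the operator norm of $G$, so
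$w\in C_0^\infty(G)$. The preceding paragraph and $q=\pt\eta-\zeta$ now give
\eqref{induct}. Each step loses a fixed number of time derivatives.

Finally, $m:=\omega\lambda/\alpha$ belongs to $C_0^\infty(G_{1+\beta}^\ell)$ and
satisfies $b(m,\cdot)=\la\lambda,\cdot\ra$. Uniqueness follows from
Lemma~\ref{solve}.
\end{proof}

\subsection{Main theorem}
In the next two theorems, the exact solution and all runs of
Algorithm~\ref{alg} start from zero. Other initial values are treated in
Corollary~\ref{initial}.

\begin{theorem}\label{main}
Consider the planar configuration, the form {\rm(W)} with any $\alpha>0$, and
graded meshes. For all $k,r\ge1$ there is an integer $J=J(k,r)$ with the
following property. Let $F\in C_0^J(\D^{k+r})$ be a load, and let $Y$ be the
exact solution. Then there are functions $Y_1,\dots,Y_{k-1}$, independent of $h$
and $\Dt$, such that
\begin{equation}\label{expansion}
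\tn{Y_{h,\Dt}-Y-\Dt\,Y_1-\dots-\Dt^{k-1}Y_{k-1}}_{\Dt}
\le C(\Dt^k+h^r)\|F\|_{C^J(\D^{k+r})} .
\end{equation}
The extrapolated solution \eqref{rich} satisfies
\begin{equation}\label{mainest}
\tn{Y_h^{[k]}-Y}_{\Dt}\le C(\Dt^k+h^r)\|F\|_{C^J(\D^{k+r})} .
\end{equation}
No relation between $\Dt$, $h$, $\alpha$ and the physical parameters is
required.
\end{theorem}

\begin{proof}
First let $F\in C_0^\infty(\D^{k+r})$. Lemma~\ref{closed}(2) gives
$Y_0:=Y\in C_0^\infty(\Y^{k+r})$. Let $1\le j<k$, and suppose that
$Y_i\in C_0^\infty(\Y^{k+r-i})$ has been constructed for each $i<j$. By
Lemma~\ref{closed}(1), the right-hand side of the equation for $Y_j$ in
\eqref{hier} lies in $C_0^\infty(\D^{k+r-j})$. By Lemma~\ref{closed}(2), that
equation has a solution $Y_j\in C_0^\infty(\Y^{k+r-j})$. Only finitely many time
derivatives are lost in the $k$ steps. So, for some $J=J(k,r)$,
\begin{equation}\label{corrbound}
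\sum_{j<k}\|Y_j\|_{C^{k+2}(\Y^{r+1})}\le C\|F\|_{C^J(\D^{k+r})} .
\end{equation}
By density, the linear maps $F\mapsto Y_j$ extend to $C_0^J(\D^{k+r})$. The
extensions satisfy \eqref{hier}, \eqref{corrbound} and $Y_j(0)=0$.

Apply Lemma~\ref{compare} with $Z=Z_{\Dt}=\sum_{j<k}\Dt^jY_j$, which vanishes at
$t=0$. Lemma~\ref{taylor} bounds the residual by $C\Dt^k$ times the left side of
\eqref{corrbound}. Since $\Dt\le T$, Lemma~\ref{approx} bounds the projection
errors by $Ch^r$ times the same quantity. This proves \eqref{expansion}.

By \eqref{moments}, $\sum_i\gamma_iZ_{\Dt/i}=Y$. Hence \eqref{restrict} gives
\[
\tn{Y_h^{[k]}-Y}_{\Dt}
\le\sum_{i=1}^k\sqrt i\,|\gamma_i|\,\tn{Y_{h,\Dt/i}-Z_{\Dt/i}}_{\Dt/i} .
\]
Applying \eqref{expansion} to each term proves \eqref{mainest}.
\end{proof}

\begin{remark}
In a channel that is periodic in $x_1$, with flat walls and a flat interface,
there are no vertices. The same proof applies with $\omega\equiv1$ and
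$K_a^\ell=H^\ell$. Condition \eqref{graded} is then void, and (W) coincides with
(C). In that geometry, Theorem~\ref{main} holds for the constant Robin parameter
of \cite{BDFG22}.
\end{remark}

With the form (N), the hierarchy can be solved directly in the finite element
spaces. The correctors then need no spatial regularity.

\begin{theorem}\label{general}
Consider any geometry of Section~2, the form {\rm(N)} with any $\alpha>0$, and
any shape-regular meshes as in Section~3.1. For each $k\ge1$ there is $J=J(k)$
such that, for every load $F\in C_0^J(\D)$,
\[
\tn{Y_h^{[k]}-Y}_{\Dt}\le C\Dt^k\|F\|_{C^J(\D)}+C\max_{j\le7}\sup_te_h(\pt^jY).
\]
In particular, the error is $\mathcal O(\Dt^k+h^r)$ if
$\eta,q,u\in C^7(H^{r+1})$ and $p\in C^7(H^r)$.
\end{theorem}

\begin{proof}
We take $J\ge13$. By Lemma~\ref{solve} and density, we may assume that
$F\in C_0^\infty(\D)$. For $\lambda_h\in(V_h^g)'$, the Lax--Milgram lemma gives
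$m_h\in V_h^g$ with $b(m_h,\cdot)=\la\lambda_h,\cdot\ra$ and
$\|m_h\|_{V^g}\le C\|\lambda_h\|_{(V_h^g)'}$. The same holds on $V^g$. By
Lemma~\ref{solve}, $\cL_0$ therefore has an inverse
$C_0^\infty(\D_h)\to C_0^\infty(\Y_h)$ that loses six derivatives, uniformly in
$h$. Since $\mathcal M$ and $\mathcal B$ are uniformly bounded, \eqref{hier} has
solutions $Y_{j,h}\in C_0^\infty(\Y_h)$ with
\[
\sum_{j<k}\|Y_{j,h}\|_{C^{k+2}(\Y_h)}\le C\|F\|_{C^J(\D)}
\]
for a suitable $J=J(k)$. Lemmas~\ref{taylor} and~\ref{stab} give
\[
\tn{Y_{h,\Dt}-\textstyle\sum_{j<k}\Dt^jY_{j,h}}_{\Dt}\le C\Dt^k\|F\|_{C^J(\D)} .
\]
By \eqref{moments} and \eqref{restrict}, $Y_h^{[k]}-Y_{0,h}$ satisfies the same
bound.

It remains to compare $Y_{0,h}$ with $Y$. Write $Y_{0,h}$ in terms of its
multiplier, and subtract $(I_h\eta,I_hq,\pi_hu,\pi_hp,\lambda|_{V_h^g})$. By
\eqref{stokesproj}, the difference solves the finite element version of
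\eqref{weak} with the data
\[
\Big(\rho_s(\pt(q-I_hq),\cdot)_s+a_s(\eta-I_h\eta,\cdot),\ \ 0,\ \
\rho_f(\pt(u-\pi_hu),\cdot)_f,\ \ I_h(\pi_hu-u)|_\Sigma\Big).
\]
Their norm in $C^6(\D_h)$ is at most $C\max_{j\le7}\sup_te_h(\pt^jY)$.
Lemma~\ref{solve} and the triangle inequality complete the estimate. The last
assertion follows from \eqref{cea}.
\end{proof}

\begin{corollary}\label{initial}
Let $Y$ solve $\cL_0Y=F$ for a load $F$, possibly zero, with arbitrary initial
values. Assume that $Y\in C^{J+2}(\Y^{k+r})$ in the setting of
Theorem~\ref{main}, or that $Y\in C^{J+2}(\Y)$ in the setting of
Theorem~\ref{general}. Let $Y^\sharp$ be its Taylor polynomial at $t=0$, of
degree $J+2$ in the component $\eta$ and of degree $J+1$ in the others. Compute
$Y_h^{[k]}$ from zero initial values with the load $F-\cL_0Y^\sharp$. Then
$\tn{Y^\sharp+Y_h^{[k]}-Y}_{\Dt}$ obeys the bound of the corresponding theorem,
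with $F-\cL_0Y^\sharp$ and $Y-Y^\sharp$ in place of $F$ and $Y$ on the
right-hand side.
\end{corollary}

\begin{proof}
The choice of degrees gives $\pt\eta^\sharp=q^\sharp$, and
$q^\sharp=u^\sharp$ on $\Sigma$. Hence $F-\cL_0Y^\sharp=\cL_0(Y-Y^\sharp)$ is a
load. The derivatives of $Y-Y^\sharp$ vanish at $t=0$ up to order $J+1$. So this
load belongs to $C_0^J(\D)$, and in the first setting to $C_0^J(\D^{k+r})$ by
Lemma~\ref{closed}(1). By the uniqueness argument of Lemma~\ref{solve}, its
solution from rest is $Y-Y^\sharp$. The theorems now apply.
\end{proof}

\section{A lower bound for a constant Robin coefficient}

We finally show that \eqref{expansion} fails for the form (C), already for
$k=1$. Take the planar configuration
\[
\Omega_f=(0,1)\times(-1,0),\qquad\Omega_s=(-1,2)\times(0,1),\qquad
\Sigma=(0,1)\times\{0\}.
\]
Let $\vartheta\in C_c^\infty((-1,2)\times(-1,1))$ equal one near
$\overline\Sigma$. Let $\varphi\in C_c^\infty(0,T)$ have integral one. With
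$\mathbf e_2=(0,1)$, set
\begin{equation}\label{example}
\eta=\frac{\varphi(t)\,x_2\,\vartheta(x)}{2L_1+L_2}\,\mathbf e_2,\qquad
q=\pt\eta,\qquad u=0,\qquad p=-\varphi(t)(1+2x_2).
\end{equation}
On $\Sigma$ we have $\eta=q=u=0$ and
$\sigma_s(\eta)\mathbf e_2=\sigma_f(u,p)\mathbf e_2=\varphi\,\mathbf e_2$. Thus
\eqref{example} solves \eqref{strong} from rest, with smooth body forces and
with $\lambda=\varphi\,\mathbf e_2$.

\begin{theorem}\label{lower}
Apply Algorithm~\ref{alg} to \eqref{example}, with zero initial values, the form
{\rm(C)}, any $\alpha>0$ and any $r\ge1$. There are $c,\delta_0>0$ such that the
energy error $\mathcal E:=\tn{Y_{h,\Dt}-Y}_{\Dt}$ satisfies
\[
\mathcal E\ge c\,\Dt\,\sqrt{\log\frac1{\Dt+h}}
\qquad\text{whenever }\Dt+h\le\delta_0 .
\]
\end{theorem}

\begin{proof}
Let $\Lambda_h:=\alpha\Dt\sum_{n=1}^Nm_h^n$, which approximates
$\int_0^T\lambda\,dt=\mathbf e_2$. We show that a small error forces $\Lambda_h$
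to be both small near the ends of $\Sigma$ and close to $\mathbf e_2$.

Summing step (3) of the algorithm gives
$\Dt\,m_h^n=\eta_h^n-\Dt\sum_{j=1}^nu_h^j$ on $\Sigma$. The exact $\eta$ and $u$
vanish there, so the trace and Korn inequalities give
$\Dt\|m_h^n\|_{V^g}\le C\mathcal E$. By \eqref{hardy},
\begin{equation}\label{low1}
\|\omega^{-1/2}\Lambda_h\|_{L^2(\Sigma)}\le C\mathcal E/\Dt .
\end{equation}
Next, sum \eqref{disc1} over $n$ and integrate \eqref{weak1} in time. For
$\xi\in V_h^s$,
\begin{align*}
\la\Lambda_h,\xi\ra&=\Dt\sum_{n=1}^N
\big[(f_s(t_n),\xi)_s-a_s(\eta_h^{n-1/2},\xi)\big]
-\rho_s(q_h^N,\xi)_s-\alpha\Dt\la u_h^N,\xi\ra,\\
\la\mathbf e_2,\xi\ra&=\int_0^T\big[(f_s,\xi)_s-a_s(\eta,\xi)\big]dt
-\rho_s(q(T),\xi)_s .
\end{align*}
The quadrature errors for $f_s$ and $\eta$ are $\mathcal O(\Dt)$, and
$\Dt\|u_h^N\|_1\le C\mathcal E$. Therefore
\begin{equation}\label{low2}
|\la\mathbf e_2-\Lambda_h,\xi\ra|\le C(\mathcal E+\Dt)\|\xi\|_1 .
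\end{equation}

Put $\delta:=\Dt+h\le e^{-1}$ and $R:=\log(1/\delta)$. On $\Sigma$, let
$\psi_\delta:=\omega/(\omega+\delta)^2$, and let $\psi$ be its piecewise affine
nodal interpolant. We have $|\omega'|\le1$ and $h\le\delta$. Hence
$\omega+\delta$ varies by at most a factor of two on each edge, and
$|\psi_\delta'|\le(\omega+\delta)^{-2}$. It follows that
\[
0\le\psi\le\frac2{\omega+\delta},\qquad
|\psi'|\le\frac4{(\omega+\delta)^2},\qquad
|\psi-\psi_\delta|\le\frac{4\delta}{(\omega+\delta)^2}.
\]
Integrating, with $\omega=x_1(1-x_1)$, we find
\[
\int_\Sigma\psi\ge cR-C,\qquad\int_\Sigma\omega\psi^2\le CR,\qquad
\int_\Sigma\psi^2\le C\delta^{-1},\qquad\int_\Sigma|\psi'|^2\le C\delta^{-3}.
\]
The function $\psi$ vanishes at both ends of $\Sigma$. Interpolation between
$L^2(\Sigma)$ and $H_0^1(\Sigma)$ therefore gives
$\|\psi\,\mathbf e_2\|_{V^g}\le C/\delta$.

Take $\xi=E_h(\psi\,\mathbf e_2)$ in \eqref{low2}. Using \eqref{low1} and
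$\delta\ge\Dt$, we obtain
\[
cR-C\le\la\mathbf e_2,\xi\ra
\le C\frac{\mathcal E}{\Dt}\sqrt R+C\frac{\mathcal E+\Dt}\delta
\le C\frac{\mathcal E}{\Dt}\sqrt R+C .
\]
For $R$ large enough, this is the assertion.
\end{proof}

For $h\le\Dt$, the lower bound has the same order as the upper bound
$\mathcal O(\Dt\sqrt{1+\log(1/\Dt)}+h)$ of \cite{BDFGR}. The logarithm in the
energy error is therefore a property of the scheme with constant coefficient.

\appendix
\section{Proofs of Lemmas \ref{elliptic} and \ref{approx}}

\begin{proof}[Proof of Lemma \ref{elliptic}]
We begin with (2). We first gain the weight by a perturbation argument, as in
\cite{BNZ}, and then gain derivatives by local regularity.

By Korn's inequality and the surjectivity of the divergence, $a_f$ defines an
isomorphism from $V^f\times M^f$ onto its dual. Consider the form
\[
a_f^\beta((\hat u,\hat p),(v,\theta))
:=a_f\big((\omega^\beta\hat u,\omega^\beta\hat p),
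(\omega^{-\beta}v,\omega^{-\beta}\theta)\big).
\]
Since $\nabla(\omega^{\pm\beta}v)=\omega^{\pm\beta}
(\nabla v\pm\beta\,v\otimes\nabla\omega/\omega)$, the factors
$\omega^{\pm\beta}$ cancel in the integrand. By \eqref{bulkhardy},
$a_f^\beta-a_f$ has norm at most $C\beta$ on $V^f\times M^f$. Hence $a_f^\beta$
also defines an isomorphism when $\beta$ is small. This choice does not depend
on $\ell$.

By \eqref{functional}, there is $(\hat u,\hat p)\in V^f\times M^f$, bounded by
the data, with
\[
a_f^\beta((\hat u,\hat p),(v,\theta))
=(f,\omega^{-\beta}v)_f+\la\kappa,\omega^{-\beta}v\ra
\qquad\forall(v,\theta)\in V^f\times M^f .
\]
Multiplication by $\omega^\beta$ maps $V^f\times M^f$ into itself. Testing with
$(\omega^\beta v,\omega^\beta\theta)$ shows that
$(\omega^\beta\hat u,\omega^\beta\hat p)$ solves the original problem, so it
equals $(u,p)$. Thus
\begin{equation}\label{base}
\|u\|_{K_{1+\beta}^1}+\|p\|_{K_\beta^0}
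\le C\big(\|f\|_{K_{\beta-1}^0}+\|\kappa\|_{G_\beta^1}\big).
\end{equation}

Extend $\kappa$ boundedly to $K_\beta^\ell(\Omega_f)$. Cover $\Omega_f$ by discs
and half-discs $B$ whose radii $\tau$ are comparable to $\omega$. We choose them
so that the doubled sets $B^*$ are again discs or half-discs in $\Omega_f$, have
bounded overlap, and satisfy $\omega\simeq\tau$ on $B^*$. The flat side of each
half-disc $B^*$ lies either in $\Sigma$ or in $\Sigma_f$. We use the classical
local regularity of the Stokes system, in the interior and at a flat boundary
with a Dirichlet or traction condition \cite{ADN,MR}. After scaling, it reads
\begin{multline*}
\sum_{i\le\ell+1}\tau^{i-1}|u|_{H^i(B)}+\sum_{i\le\ell}\tau^i|p|_{H^i(B)}
\le C\Big(\sum_{i\le\ell-1}\tau^{i+1}|f|_{H^i(B^*)}
+\sum_{i\le\ell}\tau^i|\kappa|_{H^i(B^*)}\\
+\tau^{-1}\|u\|_{L^2(B^*)}+|u|_{H^1(B^*)}+\|p\|_{L^2(B^*)}\Big).
\end{multline*}
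Multiply by $\tau^{-\beta}$, square, sum over the covering and use \eqref{base}.
This proves (2).

For (1), subtract an extension of $w$ in $V^s\cap K_{1+\beta}^{\ell+1}$. This
leaves a problem in $H_0^1(\Omega_s)^2$ with right-hand side in
$K_{\beta-1}^{\ell-1}$. The form $a_s$ is coercive on that space, so the same
perturbation argument applies, after decreasing $\beta$ if necessary. The local
estimate for the Lam\'e system with Dirichlet conditions is the one displayed
above without $p$ and $\kappa$. The same summation finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Let $v\in V^i\cap K_{1+\beta}^{r+1}$ and $p\in K_\beta^r$. Let
$\theta\in M_h^f$ be the locally $L^2$-stable Cl\'ement interpolant of $p$, and
let $S_K$ be the patch of elements that meet $K$. The standard local estimates
are
\[
\|v-I_hv\|_{H^1(K)}\le Ch_K^j|v|_{H^{j+1}(S_K)},\qquad
\|p-\theta\|_{L^2(K)}\le Ch_K^j|p|_{H^j(S_K)},\qquad j\in\{0,r\}.
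\]
When $r=1$, the second bound also holds for $h_K\|\nabla\theta\|_{L^2(K)}$.

The weight $\omega$ is Lipschitz, and $S_K$ has diameter at most $Ch_K$. So
either $\omega\ge\omega_K/2$ on $S_K$, or $\omega\le Ch_K$ on $S_K$. In the
first case, \eqref{graded} gives $h_K^r\le Ch^r\omega^{r-\beta}$ on $S_K$, and
we take $j=r$. In the second case, \eqref{graded} gives $h_K^\beta\le Ch^r$.
Then $1\le Ch^r\omega^{-\beta}$ on $S_K$, and we take $j=0$. Squaring and
summing over $K$, we obtain
\[
\|v-I_hv\|_1\le Ch^r\|v\|_{K_{1+\beta}^{r+1}},\qquad
\|p-\theta\|_0+s_h(\theta,\theta)^{1/2}\le Ch^r\|p\|_{K_\beta^r}.
\]
With \eqref{cea}, this bounds $e_h(Z)$. Finally, apply the first estimate to an
extension of $m$ in $V^s\cap K_{1+\beta}^{r+1}$. By \eqref{hardy},
$\|m-I_hm\|_b\le Ch^r\|m\|_{G_{1+\beta}^{r+1}}$.
\end{proof}

\end{document}
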